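\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Compact symplectic realizations]{On compact symplectic realizations of the zero Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact symplectic realization of the zero Poisson structure on a closed manifold $M$ is a fibration of a closed symplectic manifold over $M$ with coisotropic fibers. Lagrangian fibers force $M$ to be affine, but for larger fibers it is not known whether $M$ can be simply connected, even for $M=S^2$. We prove that it cannot, in any dimension, if the symplectic form has no spherical periods along the fibers. For spheres we also prove that the problem is local on the base: a realization exists as soon as some closed symplectic manifold fibers over the sphere with coisotropic fibers over one open set. Without the hypothesis on periods the problem remains open.
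\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic realization of a Poisson manifold $M$ is a Poisson submersion from a symplectic manifold onto $M$. Realizations always exist \cite{Kar}\cite{We}, and the existence of a complete one is governed by the integrability of $M$ \cite{CF}. Much less is known about realizations which are proper maps, or which have compact total space; see \cite[Ch. 12]{CFM}.

The difficulty is already present for the zero Poisson structure. In this case a compact realization is a fiber bundle $\mu:S\to M$, with $(S,\omega)$ closed and symplectic, all of whose fibers are coisotropic. Two kinds of such bundles are well understood:
\begin{itemize}
\item If the fibers are Lagrangian, they are unions of tori, and the action variables give $M$ an integral affine structure (Duistermaat \cite{Du}).
\item If the characteristic leaves of the fibers form a fibration of $S$ by isotropic tori, there are again action variables (Dazord--Delzant \cite{DD}). This is the situation met in the theory of Poisson manifolds of compact types \cite{CFMT}.
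\end{itemize}
In both cases the universal cover of $M$ immerses in a Euclidean space of the same dimension, so $\pi_1(M)$ is infinite. In general the characteristic leaves are not compact and this argument is not available. One is left with the following problem, which to our knowledge is open already for $S^2$: \emph{can the zero Poisson structure on a closed manifold with finite fundamental group have a compact symplectic realization?}

We do not solve this problem in full. We solve it, in the negative, for all realizations without spherical periods along the fibers, and for spheres we reduce the general case to a condition near a single fiber.

Section \ref{real} recalls the definitions and shows that closed manifolds are the only issue: on a non-compact manifold the zero Poisson structure always has a proper realization.

In Section \ref{periods} we prove that, if $\pi_1(M)$ is finite, every component of every fiber of a compact realization contains a $2$-sphere of non-zero symplectic area (Thm. \ref{finite}). Nothing is assumed on the dimension of $S$ or on the characteristic foliation. This excludes for instance all aspherical fibers, and all quotients of Lie groups by lattices. The main step holds for any Poisson structure: a closed oriented manifold with a compact, symplectically aspherical realization is rationally essential (Thm. \ref{essential}). For the base of a Lagrangian fibration this conclusion is contained in the work of Goldman and Hirsch on parallel volume forms \cite{GH}. Our proof uses the homotopy invariance of higher signatures in place of the affine structure. The idea of pulling back a fiber bundle along a homotopy equivalence of its base is that of the surgery transfer \cite{LR}.

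Section \ref{local} goes in the opposite direction. Suppose that a closed symplectic manifold $X$ fibers over $M$, with fibers that are coisotropic except over a ball. We show that the product of $X$ with a symplectic torus is a realization of $M$ (Thm. \ref{ball}). Hence, when $M$ is a sphere, it is enough that the fibers be coisotropic over one open set, however small (Cor. \ref{spheres}). It is even enough to impose a first order condition along one fiber (Cor. \ref{onefiber}). We end with a six-dimensional test case that our results leave undecided.\\

\textbf{Notation:} Manifolds are smooth and without boundary, and $M$ is always connected of dimension $m\geq 1$. We write $(M,0)$ for $M$ with the zero Poisson structure, and $T^N=\RR^N/2\pi\ZZ^N$. Hamiltonian vector fields are defined by $i_{X_f}\omega=-df$. A $2$-sphere in a manifold is any smooth map from $S^2$ to it.

\section{Realizations of the zero Poisson structure}\label{real}

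In this section we fix the terminology and record the one property of coisotropic fibrations that Section \ref{periods} needs.

\begin{defi}
A \emph{symplectic realization} of a Poisson manifold $M$ is a symplectic manifold $(S,\omega)$ with a surjective Poisson submersion $\mu:S\to M$. It is \emph{proper} if $\mu$ is a proper map, and \emph{compact} if $S$ is compact.
\end{defi}

By Ehresmann's theorem a proper realization is a fiber bundle.

Let $\mu:(S,\omega)\to M$ be any submersion and let $V=\ker d\mu$. The symplectic orthogonal $V^\omega$ is spanned by the Hamiltonian vector fields of the functions $\mu^*f$. So $V$ is coisotropic at a point iff all brackets $\{\mu^*f,\mu^*g\}$ vanish there. If this holds at every point of $\mu^{-1}(U)$, for a subset $U\subset M$, we say that $\mu$ is \emph{coisotropic over $U$}. A surjective $\mu$ is a realization of $(M,0)$ iff it is coisotropic over $M$.

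The next lemma is a standard instance of a gauge transformation (compare \cite{BR}).

\begin{lemma}\label{gauge}
Let $\mu:(S,\omega)\to (M,0)$ be a symplectic realization and let $\sigma$ be a closed $2$-form on $M$. Then $\omega-\mu^*\sigma$ is symplectic.
\end{lemma}

\begin{proof}
Suppose that $i_v\omega=i_v\mu^*\sigma$. The right hand side annihilates $V$, so $v\in V^\omega\subset V$. Then $i_v\mu^*\sigma=0$, hence $i_v\omega=0$ and $v=0$.
\end{proof}

\begin{ep}
If $M$ is not compact, then $(M,0)$ has a proper realization. Indeed, let $P$ be a component of the orthonormal frame bundle of a Riemannian metric, and let $d=\dim P$. The manifold $P$ is non-compact and parallelizable, so by Hirsch's theorem \cite{Hi} there is a local diffeomorphism $I:P\to\RR^d$. Endow $P\times T^d$ with the form $\sum_j dI_j\wedge d\theta_j$. The functions pulled back from $P$ Poisson commute, and the projection $P\times T^d\to M$ is a proper surjective submersion.
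\end{ep}

\section{Spherical periods along the fibers}\label{periods}

The aim of this section is to prove the obstruction announced in the introduction. In Subsection \ref{facts} we state the two known theorems on which it rests. In Subsection \ref{asph} we treat symplectic forms with no spherical periods at all, and in Subsection \ref{fin} we weaken this to a hypothesis on the fibers.

\subsection{Two facts about Hirzebruch classes}\label{facts}

We denote by $L(N)=1+L_1(N)+\cdots$ the total Hirzebruch class of a manifold $N$. We only need its component $L_1=\frac13p_1\in H^4(N;\QQ)$, which is additive under direct sums of vector bundles.

The first fact is the Novikov conjecture for products of classes of degree two. It is due to Connes, Gromov and Moscovici \cite{CGM} and to Mathai \cite{Ma}; see also \cite{HS}.

\begin{thm}\label{novikov}
Let $h:N'\to N$ be an orientation preserving homotopy equivalence of closed connected oriented manifolds. Let $a\in H^2(N;\RR)$ be pulled back from the classifying space $B\pi_1(N)$. Then for all $j\geq0$
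\[
\langle L(N')\, h^*a^j,[N']\rangle=\langle L(N)\, a^j,[N]\rangle .
\]
\end{thm}

The statement is usually given for the subring generated by $H^2(B\pi_1(N);\QQ)$. The real version follows by multilinearity, since this vector space is finite dimensional.

The second fact comes from surgery theory. It says that the part of $L(N)$ which is not detected by the fundamental group can be changed within the homotopy type. See \cite[Thm. 6.5]{Da}, and \cite{Kah} for the simply connected case.

\begin{thm}\label{surgery}
Let $N$ be a closed connected oriented manifold of dimension at least $5$. Let $\ell\in H^4(N;\QQ)$ be a class whose Poincar\'e dual maps to zero in $H_*(B\pi_1(N);\QQ)$. Then there are an integer $r\neq0$, a closed smooth manifold $N'$ and a homotopy equivalence $h:N'\to N$ such that
\[
L(N')=h^*\big(L(N)+r\ell\big).
\]
\end{thm}

\subsection{Aspherical realizations}\label{asph}

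\begin{defi}
A class in $H^2(S;\RR)$, or a closed $2$-form on $S$, is \emph{aspherical} if it integrates to zero over every $2$-sphere in $S$. A closed oriented manifold $M$ is \emph{rationally essential} if the image of $[M]$ in $H_m(B\pi_1(M);\QQ)$ is not zero.
\end{defi}

\begin{thm}\label{essential}
Let $\mu:S\to M$ be a submersion between closed connected oriented manifolds, with $\dim S=2n$. If there is an aspherical class $a\in H^2(S;\RR)$ with $a^n\neq0$, then $M$ is rationally essential.

In particular, a closed oriented Poisson manifold which has a compact realization with aspherical symplectic form is rationally essential.
\end{thm}

\begin{proof}
We assume that $M$ is not rationally essential and show that $a^n=0$.

Put $N=M\times S^4$ and let $s\in H^4(N;\QQ)$ be the pullback of the orientation class of $S^4$. Then $\dim N\geq5$ and $\pi_1(N)=\pi_1(M)$. The Poincar\'e dual of $s$ is $[M\times\{\mathrm{pt}\}]$, which by assumption maps to zero in $H_m(B\pi_1(N);\QQ)$. Thm. \ref{surgery} gives an integer $r\neq0$ and a homotopy equivalence $h:N'\to N$, which we may take to be smooth, with
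\[
L_1(N')=h^*\big(L_1(N)+rs\big).
\]

Now consider the fiber bundle $\mu\times\Id:E=S\times S^4\to N$ and its pullback $E'\to N'$ along $h$. The total space $E'$ is a closed manifold. The bundle map $H:E'\to E$ is a diffeomorphism on each fiber and covers a homotopy equivalence, so it is a homotopy equivalence. We orient $E'$ so that $H$ has degree one.

The tangent bundle of $E$ is the sum of the vertical bundle and the pullback of $TN$. Likewise $TE'$ is the sum of its vertical bundle and the pullback of $TN'$. Since $H$ identifies the vertical bundles, additivity gives
\begin{equation}\label{L1}
L_1(E')=H^*\big(L_1(E)+rs\big).
\end{equation}
Here and below we use the same letters for the pullbacks of $s$ and $a$ to $E$.

By Hopf's exact sequence
\[
\pi_2(S)\to H_2(S;\ZZ)\to H_2(B\pi_1(S);\ZZ)\to0,
\]
the class $a$ is pulled back from $B\pi_1(S)=B\pi_1(E)$. We apply Thm. \ref{novikov} to $H$ with $j=n$. As $\dim E=2n+4$, only $L_1$ contributes, and \eqref{L1} yields
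\[
0=\langle L_1(E')\,H^*a^n,[E']\rangle-\langle L_1(E)\,a^n,[E]\rangle
=r\,\langle s\,a^n,[E]\rangle=r\,\langle a^n,[S]\rangle .
\]
Hence $a^n=0$.

For the last assertion, take $a=[\omega]$ on a connected component of the realization.
\end{proof}

\subsection{Bases with finite fundamental group}\label{fin}

A sphere in $S$ need not be homotopic to a sphere in a fiber. When the fibers are coisotropic, Lemma \ref{gauge} allows us to remove the periods that come from the base.

\begin{thm}\label{finite}
Let $M$ be a closed manifold with finite fundamental group, and let $\mu:(S,\omega)\to(M,0)$ be a compact symplectic realization. Then every connected component of every fiber of $\mu$ contains a $2$-sphere over which the integral of $\omega$ is not zero.
\end{thm}

\begin{proof}
Suppose that $\omega$ is aspherical on a component $F$ of some fiber.\\

\emph{Step 1: we may assume that $M$ is simply connected, $S$ is connected and $F$ is a whole fiber.}

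The pullback of $\mu$ to the universal cover $\tilde M$ is a compact realization of $(\tilde M,0)$ with the same fibers. Choose a connected component of its total space that contains a copy of $F$. It is a fiber bundle over the simply connected manifold $\tilde M$, so its fibers are connected.\\

\emph{Step 2: $S$ carries an aspherical symplectic form.}

Integration of $\omega$ is a homomorphism $\pi_2(S)\to\RR$. It vanishes on the image of $\pi_2(F)$, which is the kernel of $\mu_*:\pi_2(S)\to\pi_2(M)$. So it descends to the subgroup $\mu_*\pi_2(S)$ of $\pi_2(M)=H_2(M;\ZZ)$. Since $\RR$ is divisible, it extends to a homomorphism $H_2(M;\ZZ)\to\RR$. This homomorphism is given by integration of a closed $2$-form $\sigma$ on $M$. The form $\omega-\mu^*\sigma$ is aspherical by construction, and it is symplectic by Lemma \ref{gauge}.\\

By Thm. \ref{essential} the manifold $M$ is rationally essential. This is impossible, because $M$ is simply connected and $m\geq1$.
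\end{proof}

\begin{cor}
Let $M$ be closed with finite fundamental group. No component of a fiber of a compact realization of $(M,0)$ is an aspherical manifold, or is diffeomorphic to the quotient of a Lie group by a discrete subgroup.
\end{cor}

\begin{proof}
These manifolds have trivial second homotopy group.
\end{proof}

\begin{remark}
Thm. \ref{finite} fails for fibrations of closed symplectic manifolds whose fibers are not coisotropic. The projection of $S^2\times T^2$, with a product form, onto $S^2$ is an example.
\end{remark}

\section{Constructing realizations from one fiber}\label{local}

The coisotropy condition is a differential equation at every point of $S$. In this section we show that, after multiplying by a torus, it can be dropped over any ball in $M$. We use two sources of Poisson commuting functions: the functions of half of the coordinates on a symplectic torus, and the functions that factor through a map of rank at most one. Subsection \ref{coll} constructs a submersion that combines the two, and Subsection \ref{constr} applies it. We assume $m\geq2$, since $(S^1,0)$ is realized by $T^2$, and we put
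\[
N=2m-3 .
\]

\subsection{Collapsing a ball}\label{coll}

By a \emph{ball} in $M$ we mean the closed unit ball of a coordinate chart with range $\RR^m$.

\begin{lemma}\label{cA}
There are smooth maps $c:T^N\to\RR^m$ and $A:T^N\to\RR^{m\times m}$ such that for every $I\in T^N$:
\begin{enumerate}
\item $A(I)$ is symmetric, positive semidefinite and of rank at most one;
\item the images of $d_Ic$ and $A(I)$ span $\RR^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the $m\times N$ matrices, those of rank $k$ form a submanifold of codimension $(m-k)(N-k)$. For $k\leq m-2$ this codimension is at least $2(N-m+2)=N+1$. By Thom's transversality theorem a generic map $c:T^N\to\RR^m$ therefore has rank at least $m-1$ everywhere. We fix such a map.

The positive semidefinite matrix $P(I)=d_Ic\,(d_Ic)^{t}$ has kernel of dimension at most one. By compactness its second smallest eigenvalue is bounded below by some $2\eta>0$. Choose a smooth function $\beta\geq0$ on $\RR$, supported in $(-\eta,\eta)$, with $\beta(0)=1$, and put $A(I)=\beta(P(I))$.

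Let $\lambda(I)$ be the smallest eigenvalue of $P(I)$. Where $\lambda<2\eta$ this eigenvalue is simple, and $A$ is $\beta(\lambda)$ times the orthogonal projection onto its eigenline. Where $\lambda>\eta$ we have $A=0$. So $A$ is smooth and satisfies (1). If $d_Ic$ is not onto, then $A(I)$ is the orthogonal projection onto $\ker P(I)=(\operatorname{im}d_Ic)^\perp$. This gives (2).
\end{proof}

\begin{lemma}\label{collapse}
For every ball $K\subset M$ there is a submersion $\Phi:T^N\times M\to M$ such that, for all $I\in T^N$, the map $\Phi_I=\Phi(I,\cdot)$ has rank at most one at every point of $K$.
\end{lemma}

\begin{proof}
We work in a chart $\RR^m$ in which $K=\{|y|\leq1\}$. Choose smooth functions $\rho,\chi:[0,\infty)\to[0,1]$ as follows. The function $\rho$ is non-decreasing, vanishes on $[0,1]$, is positive on $(1,\infty)$ and equals $1$ on $[2,\infty)$. The function $\chi$ equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. With $c$ and $A$ as in Lemma \ref{cA} and constants $\epsilon,\delta>0$, define
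\begin{equation}\label{Phi}
\Phi(I,y)=\rho(|y|)\,y+\delta\,\chi(|y|)\,\big(c(I)+\epsilon A(I)y\big).
\end{equation}
For $|y|\geq3$ we have $\Phi(I,y)=y$, and we extend $\Phi$ by this formula outside the chart. We check that $\Phi$ is a submersion on the three remaining regions, choosing first $\epsilon$ and then $\delta$.\\

\emph{The region $|y|\leq1$.} Here the first summand of \eqref{Phi} vanishes together with its derivatives. Hence $\partial_y\Phi=\delta\epsilon A(I)$, which has rank at most one. Further, the image of $d\Phi$ is the image of the linear map
\[
\RR^N\oplus\RR^m\to\RR^m,\qquad
(u,v)\mapsto d_Ic(u)+\epsilon\,\big(d_IA(u)\big)y+A(I)v .
\]
For $\epsilon=0$ this map is onto by Lemma \ref{cA}. Surjectivity is an open condition and $T^N\times K$ is compact, so we can fix $\epsilon>0$ such that it is onto for all $(I,y)\in T^N\times K$. This choice does not depend on $\delta$.\\

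\emph{The region $1<|y|\leq2$.} Here
\[
\partial_y\Phi=\rho(|y|)\,\Id+\frac{\rho'(|y|)}{|y|}\,yy^{t}+\delta\epsilon A(I).
\]
The first matrix is positive definite and the other two are positive semidefinite. So $\partial_y\Phi$ is invertible for every $\delta>0$.\\

\emph{The region $2\leq|y|\leq3$.} Here $\partial_y\Phi=\Id+O(\delta)$ uniformly in $(I,y)$, so $\partial_y\Phi$ is invertible once $\delta$ is small enough.
\end{proof}

\begin{ep}
For $m=2$ we have $N=1$, and we can take $c(I)=(\cos I,\sin I)^t$ and $A(I)=c(I)c(I)^{t}$. Then $\Phi_I$ collapses the disc $K$ onto a short radial segment, which turns around the origin as $I$ varies. Over $K$ the radial direction in the target comes from the variable $y$, and the angular direction from the variable $I$.
\end{ep}

\subsection{The construction}\label{constr}

We endow $T^{2N}=T^N\times T^N$ with coordinates $(I,\theta)$ and with the symplectic form $\sum_j dI_j\wedge d\theta_j$.

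\begin{thm}\label{ball}
Let $X$ be a closed symplectic manifold and let $\nu:X\to M$ be a submersion which is coisotropic over the complement of a ball $K\subset M$. Then $T^{4m-6}\times X$, with the product symplectic form, is a compact symplectic realization of $(M,0)$.
\end{thm}

\begin{proof}
Take $\Phi$ as in Lemma \ref{collapse} and define
\[
\mu:T^{2N}\times X\to M,\qquad \mu(I,\theta,p)=\Phi(I,\nu(p)).
\]
This is a composition of submersions. It is onto, because its source is compact and $M$ is connected.

Let $f,g\in C^\infty(M)$, and write $f_I=f\circ\Phi_I$ and $g_I=g\circ\Phi_I$. The functions $\mu^*f$ and $\mu^*g$ do not depend on $\theta$, so the torus does not contribute to their bracket:
\[
\{\mu^*f,\mu^*g\}(I,\theta,p)=\{\nu^*f_I,\nu^*g_I\}_X(p).
\]
If $\nu(p)\notin K$, the right hand side vanishes by hypothesis. If $\nu(p)\in K$, then $\Phi_I$ has rank at most one at $\nu(p)$. The differentials of $\nu^*f_I$ and $\nu^*g_I$ at $p$ are then linearly dependent, and the bracket vanishes by skew-symmetry.
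\end{proof}

\begin{cor}\label{spheres}
For $m\geq2$ the following are equivalent:
\begin{enumerate}
\item $(S^m,0)$ has a compact symplectic realization;
\item there is a submersion from a closed symplectic manifold onto $S^m$ which is coisotropic over some non-empty open set.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Conversely, stereographic projection from a point of the open set shows that the complement of this set lies in a ball, so Thm. \ref{ball} applies.
\end{proof}

The hypothesis can be reduced further when one fiber carries a torus action.

\begin{cor}\label{onefiber}
Let $(X,\omega)$ be a closed symplectic manifold, $\nu:X\to S^m$ a submersion and $F=\nu^{-1}(y)$ one of its fibers. Let $\nu_1,\dots,\nu_m$ be the components of $\nu$ in a chart centered at $y$. Suppose that the vector fields $X_{\nu_1},\dots,X_{\nu_m}$ are tangent to $F$ and that their restrictions generate an action of $T^m$ on $F$. Then $(S^m,0)$ has a compact symplectic realization.
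\end{cor}

\begin{proof}
The restrictions $V_j=X_{\nu_j}|_F$ are pointwise independent and span $(TF)^\omega$. So $F$ is coisotropic and the $V_j$ span the kernel of $\omega_F=\omega|_F$. In particular the torus action preserves $\omega_F$. By averaging we obtain invariant $1$-forms $\vartheta_1,\dots,\vartheta_m$ on $F$ with $\vartheta_j(V_k)=\delta_{jk}$. The form
\[
\omega_F+d\Big(\sum_j t_j\vartheta_j\Big)
\]
on $F\times\RR^m$ is symplectic near $F\times\{0\}$, and $F\times\{0\}$ is coisotropic for it.

By Gotay's theorem \cite{Go}, two coisotropic embeddings of $(F,\omega_F)$ have symplectomorphic neighborhoods, by a map which is the identity on $F$. We use it to identify a neighborhood of $F$ in $X$ with a neighborhood of $F\times\{0\}$ in this model. There $X_{t_j}=V_j$, so the functions $t_j$ Poisson commute. Along $F$ the functions $t_j$ and $\nu_j$ vanish and have the same Hamiltonian vector field. Hence $t-\nu=O(|t|^2)$ and $d(t-\nu)=O(|t|)$.

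Let $\chi$ be as in the proof of Lemma \ref{collapse}. For small $r>0$ define
\[
\nu^{(r)}=\nu+\chi(|t|/r)\,(t-\nu)
\]
near $F$, and $\nu^{(r)}=\nu$ elsewhere. The estimates above show that $\nu^{(r)}\to\nu$ in the $C^1$ topology as $r\to0$, so $\nu^{(r)}$ is a submersion for small $r$. They also show that $\nu^{(r)}=t+O(|t|^2)$ uniformly in $r$, so for small $r$ the fiber of $\nu^{(r)}$ over $y$ is still $F$. Fix such an $r$. By compactness, the preimage of a small open neighborhood $U$ of $y$ lies in $\{|t|<2r\}$, where $\nu^{(r)}=t$. Thus $\nu^{(r)}$ is coisotropic over $U$, and Cor. \ref{spheres} applies.
\end{proof}

\subsection{A test case}

By Thm. \ref{finite}, a realization of $(S^2,0)$ must have spheres of non-zero area in its fibers. The next example shows that, once such spheres are allowed, the cohomological argument of Section \ref{periods} breaks down.

\begin{ep}
Let $D\subset S^2$ be a small closed disc with coordinates $(I_1,I_2)$, and orient $B=S^2\times T^2$ by the form $\sum_j dI_j\wedge d\theta_j$ on $D\times T^2$. Let $x$ and $z$ be generators of $H^2(S^2;\ZZ)$ and $H^2(T^2;\ZZ)$ with $\langle xz,[B]\rangle=1$. Let $\Lambda\to B$ be the complex line bundle with Chern class $x+z$, and put
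\[
X=\mathbb P(\Lambda\oplus\Lambda^{-1}).
\]
This closed $6$-manifold fibers over $S^2$. The hyperplane class $u\in H^2(X;\ZZ)$ satisfies $u^2=2xz$. Hence $\langle u^3,[X]\rangle=2$, while $u^2$ vanishes on the fibers of $X\to S^2$, as coisotropy requires.

Over $D\times T^2$ the bundle $\Lambda\oplus\Lambda^{-1}$ is trivial. So the part of $X$ over $D$ is $D\times T^2\times \mathbb{CP}^1$, and there $u$ is represented by the symplectic form
\[
\omega_0=\sum_j dI_j\wedge d\theta_j+\omega_{FS},
\]
where $\omega_{FS}$ has area one. For this form the projection to $D$ has coisotropic fibers.

If $\omega_0$, possibly after shrinking $D$, extends to a symplectic form on $X$, then by Thm. \ref{ball} the $8$-manifold $T^2\times X$ is a compact symplectic realization of $(S^2,0)$. No condition on the remaining fibers is needed. We do not know whether such an extension exists.
\end{ep}

\begin{thebibliography}{99}

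\bibitem{BR}
H.~Bursztyn and O.~Radko.
\newblock Gauge equivalence of Dirac structures and symplectic groupoids.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 53(1):309--337, 2003.

\bibitem{CGM}
A.~Connes, M.~Gromov, and H.~Moscovici.
\newblock Group cohomology with Lipschitz control and higher signatures.
\newblock {\em Geom. Funct. Anal.}, 3(1):1--78, 1993.

\bibitem{CF}
M.~Crainic and R.~L. Fernandes.
\newblock Integrability of Poisson brackets.
\newblock {\em J. Differential Geom.}, 66(1):71--137, 2004.

\bibitem{CFM}
M.~Crainic, R.~L. Fernandes, and I.~M\u{a}rcu\c{t}.
\newblock {\em Lectures on Poisson geometry}, volume 217 of {\em Graduate Studies in Mathematics}.
\newblock Amer. Math. Soc., Providence, RI, 2021.

\bibitem{CFMT}
M.~Crainic, R.~L. Fernandes, and D.~Mart\'{\i}nez~Torres.
\newblock Regular Poisson manifolds of compact types.
\newblock {\em Ast\'erisque}, 413, 2019.

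\bibitem{Da}
J.~F. Davis.
\newblock Manifold aspects of the Novikov conjecture.
\newblock In {\em Surveys on surgery theory, Vol. 1}, volume 145 of {\em Ann. of Math. Stud.}, pages 195--224. Princeton Univ. Press, 2000.

\bibitem{DD}
P.~Dazord and T.~Delzant.
\newblock Le probl\`eme g\'en\'eral des variables actions-angles.
\newblock {\em J. Differential Geom.}, 26(2):223--251, 1987.

\bibitem{Du}
J.~J. Duistermaat.
\newblock On global action-angle coordinates.
\newblock {\em Comm. Pure Appl. Math.}, 33(6):687--706, 1980.

\bibitem{GH}
W.~Goldman and M.~W. Hirsch.
\newblock The radiance obstruction and parallel forms on affine manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 286(2):629--649, 1984.

\bibitem{Go}
M.~J. Gotay.
\newblock On coisotropic imbeddings of presymplectic manifolds.
\newblock {\em Proc. Amer. Math. Soc.}, 84(1):111--114, 1982.

\bibitem{HS}
B.~Hanke and T.~Schick.
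\newblock The strong Novikov conjecture for low degree cohomology.
\newblock {\em Geom. Dedicata}, 135:119--127, 2008.

\bibitem{Hi}
M.~W. Hirsch.
\newblock On imbedding differentiable manifolds in euclidean space.
\newblock {\em Ann. of Math. (2)}, 73:566--571, 1961.

\bibitem{Kah}
P.~J. Kahn.
\newblock A note on topological Pontrjagin classes and the Hirzebruch index formula.
\newblock {\em Illinois J. Math.}, 16:243--256, 1972.

\bibitem{Kar}
M.~V. Karasev.
\newblock Analogues of the objects of Lie group theory for nonlinear Poisson brackets.
\newblock {\em Math. USSR-Izv.}, 28(3):497--527, 1987.

\bibitem{LR}
W.~L\"uck and A.~Ranicki.
\newblock Surgery obstructions of fibre bundles.
\newblock {\em J. Pure Appl. Algebra}, 81(2):139--189, 1992.

\bibitem{Ma}
V.~Mathai.
\newblock The Novikov conjecture for low degree cohomology classes.
\newblock {\em Geom. Dedicata}, 99:1--15, 2003.

\bibitem{We}
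A.~Weinstein.
\newblock Symplectic groupoids and Poisson manifolds.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 16(1):101--104, 1987.

\end{thebibliography}

\end{document}
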